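\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}

\begin{document}
\title{An optimal supercritical extensibility criterion for chemotaxis systems with general sensitivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a class of chemotaxis systems with prototype
\[
 u_t=\Delta u-\nabla\cdot(uS\nabla v),\qquad \tau v_t=\Delta v-v+u,
\]
in smooth bounded domains $\Omega\subset\R^N$, where $N\ge3$, $\tau\ge0$ and $S$ is an arbitrary bounded matrix field.

Combining a recursive testing procedure with maximal Sobolev regularity, we bound $\|u\|_{L^\infty}$ by a double exponential of $\sup_t\|u\|_{L^{N/2}}$. It follows that blow-up is excluded by a bound for $\io f(u)$ as soon as
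\[
 f(\xi)\Big/\Big(\frac{\xi}{\ln\ln\xi}\Big)^{N/2}\to\infty\qquad\text{as }\xi\to\infty,
\]
and that at a finite blow-up time $T$ the critical norm grows at least like $\ln\ln\frac1{T-t}$ along a sequence of times. We construct blow-up solutions, with smooth bounded $S=S(x,t)$, which show that the estimate, the condition on $f$ and the rate are all optimal in this class.

The criterion admits functionals of supercritical growth. Earlier results required $f(\xi)/\xi^{N/2}\to\infty$, even for the classical Keller--Segel system.
\end{abstract}

\section{Introduction}\label{intro}
This paper deals with the chemotaxis system
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(uS\nabla v),& x\in\Omega,\ t\in(0,T),\\[1mm]
 \tau v_t=\Delta v-v+g,& x\in\Omega,\ t\in(0,T),\\[1mm]
 (\nabla u-uS\nabla v)\cdot\nu=\nabla v\cdot\nu=0,\qquad& x\in\partial\Omega,\ t\in(0,T),
 \end{array}\right.
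\end{equation}
for a cell density $u$ and a signal concentration $v$. The sensitivity matrix $S=S(x,t)$ and the source $g=g(x,t)$ may depend on the solution. We restrict their size only, by assuming that
\begin{equation}\label{Sg}
 |S|\le S_0\qquad\text{and}\qquad |g|\le g_0(1+u)
\end{equation}
with positive constants $S_0$ and $g_0$. For $S=I$ and $g=u$ this is the Keller--Segel system \cite{KS}, which in dimensions $N\ge3$ has exploding solutions of every positive mass \cite{W13}. For $S=-I$ and $g=u$ it is the chemorepulsion system \cite{CLM}. For $g=v-uv$ and bounded $S=S(x,u,v)$ it is the consumption model with rotational flux \cite{XO,W15}, in which $v$ is bounded by the maximum principle. Global regularity for the consumption model with $S=I$ was recently proved in \cite{SWY}, by means of an entropy that is lost for general $S$. In three dimensions, large-data regularity appears to be open both for rotational fluxes and for chemorepulsion (cf.\ \cite{LLM}).

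A basic question for all these models is which integral bounds on $u$ prevent blow-up. The scaling $u\mapsto r^2u(rx,r^2t)$ singles out the space $L^{N/2}$. For the Keller--Segel system, a bound in $L^p$ with some $p>\frac N2$ is sufficient \cite[Lemma 3.2]{BBTW}, and so is smallness of the data in critical spaces \cite{Cao15}. The strongest criterion we know in the literature is due to Cao \cite{Cao17} (cf.\ also \cite{CF}). Using maximal Sobolev regularity, she showed that equi-integrability of $u^{N/2}$ suffices or, equivalently, that
\begin{equation}\label{cao}
 \sup_{t\in(0,T)}\io f(u(\cdot,t))<\infty
\end{equation}
does so whenever $f(\xi)/\xi^{N/2}\to\infty$ as $\xi\to\infty$. In the plane, $f(\xi)=\xi$ is not admissible, since mass is conserved and blow-up does occur \cite{HV}. For $N\ge3$, these works leave open where the borderline for $f$ lies, and how fast the critical norm has to grow near a singularity.

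The corresponding questions for the Navier--Stokes equations have received much attention. There the critical norm becomes unbounded \cite{ESS}, at least at a triple logarithmic rate \cite{Tao}, and at a logarithmic rate if the weak critical norm stays bounded \cite{BP}. For supercritical heat equations see \cite{MT}. Those proofs use backward uniqueness or monotonicity formulas, and we know of no such tools for \eqref{0}.

\bigskip\noindent
{\bf Main results.}\quad
We determine the borderline for $f$, and the minimal growth rate, in the class \eqref{0}, \eqref{Sg}. One step of our proof (Lemma \ref{l4}) follows a step in the scheme which Winkler \cite{W18} developed for a degenerate chemotaxis-Stokes system. That scheme alternates between testing the cell equation and improving the bounds for the signal gradient, the latter by applying maximal Sobolev regularity after the free heat evolution has been subtracted. In \cite{W18} each round raises an integrability exponent. At critical scaling nothing is gained in this way, and our recursion runs over the \emph{heights} of $u$ instead.

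After some preliminaries (Section \ref{s2}) we derive three splittings of $\nabla v$ (Section \ref{s3}). We then show that if $u$ has little mass in all balls of a given radius, the mass above a corresponding height decays, however large the drift may be on smaller scales (Section \ref{s4}). Iteration turns this into an $L^\infty$ bound (Section \ref{s5}). A radius with little mass exists at each fixed time, and maximal regularity allows us to carry this smallness backward in time with only polynomial loss (Section \ref{s6}). This yields our estimates (Section \ref{s7}), and an explicit construction shows that they cannot be improved (Section \ref{s8}).

Several further ingredients have precedents. Truncation at increasing heights is De Giorgi's method. Testing with logarithms and small powers goes back to Moser \cite{Moser}, and was used for matrix-valued sensitivities in \cite{W15}. The plan of showing that a singularity leaves a trace on every larger scale, and of then counting scales, is that of \cite{Tao} and \cite{BP}.

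Throughout, $\Omega\subset\R^N$ is a bounded domain with smooth boundary, $N\ge3$, $\tau\ge0$ and $T\in(0,\infty]$. We assume that $S\in C^{1,0}(\bom\times(0,T);\R^{N\times N})$ and $g\in C^0(\bom\times(0,T))$. By a \emph{solution} we mean a pair
\[
 u\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T)),\qquad v\in C^{2,0}(\bom\times(0,T))
\]
which satisfies \eqref{0} and \eqref{Sg}, with $u>0$ for $t>0$. If $\tau>0$, we also require that $v\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$ and that $v_0:=v(\cdot,0)\in W^{1,\infty}(\Omega)$. If $\tau=0$, we put $v_0:=0$. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, $u(t)$ for $u(\cdot,t)$, and
\[
 X(t):=1+\|u(t)\|_\infty+\|\nabla v(t)\|_\infty .
\]

\begin{theo}\label{t1}
There is $C_\star=C_\star(\Omega,\tau,S_0,g_0)>0$ such that every solution satisfies
\begin{equation}\label{t1.1}
 X(t)\le(1+t^{-2})\exp\big(e^{C_\star K(t)}\big)\qquad\text{for all }t\in(0,T),
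\end{equation}
where $K(t):=1+\|v_0\|_{W^{1,\infty}(\Omega)}+\sup_{0<s\le t}\|u(s)\|_{N/2}$. Moreover:
\begin{enumerate}
\item[(i)] If \eqref{cao} holds for some continuous $f:[0,\infty)\to[0,\infty)$ with
\begin{equation}\label{t1.2}
 f(\xi)\Big/\Big(\frac{\xi}{\ln\ln\xi}\Big)^{N/2}\to\infty\qquad\text{as }\xi\to\infty,
\end{equation}
then $u$ is bounded in $\Omega\times(0,T)$.
\item[(ii)] If $T<\infty$ and $u$ is unbounded, then
\[
 \limsup_{t\nearrow T}\frac{\|u(t)\|_{N/2}}{\ln\ln\frac1{T-t}}\ge\frac1{C_\star}.
\]
\end{enumerate}
\end{theo}

Part (i) includes $f(\xi)=\xi^{N/2}$, and it applies to blow-up in infinite time as well. For the Keller--Segel system, \eqref{cao} and \eqref{t1.2} therefore imply that the solution is global and bounded \cite[Lemma 3.2]{BBTW}.

In parabolic-elliptic Keller--Segel systems, large classes of singularities have profiles of order $|x|^{-2}$ \cite{SW}, and so lie in weak $L^{N/2}$. Under a bound in this space we obtain a much faster rate, valid at all times near $T$. Let $\varphi^*$ be the decreasing rearrangement of $|\varphi|$, let $\varphi^{**}(s):=\frac1s\int_0^s\varphi^*$, and for $1\le q<\infty$ put
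\[
 [\varphi]_p:=\sup_{\lam>0}\lam\,\big|\{|\varphi|>\lam\}\big|^{1/p},\qquad
 \|\varphi\|_{N/2,q}:=\Big(\int_0^\infty\big(s^{2/N}\varphi^{**}(s)\big)^q\,\frac{ds}s\Big)^{1/q}.
\]
The Lorentz norm $\|\cdot\|_{N/2,q}$ controls $[\,\cdot\,]_{N/2}$, and it is equivalent to $\|\cdot\|_{N/2}$ when $q=\frac N2$ \cite[Chapter 4]{BS}.

\begin{theo}\label{t2}
For all $K\ge1$ and $q\in[1,\infty)$ there is $C=C(\Omega,\tau,S_0,g_0,K,q)>0$ such that every solution with
\begin{equation}\label{W}
 \|v_0\|_{W^{1,\infty}(\Omega)}\le K\qquad\text{and}\qquad[u(t)]_{N/2}\le K\quad\text{for all }t\in(0,T)
\end{equation}
satisfies
\begin{equation}\label{t2.1}
 X(t)\le(1+t^{-2})\exp\Big(C\big(1+\|u(t)\|_{N/2,q}^q\big)\Big)\qquad\text{for all }t\in(0,T).
\end{equation}
In particular, a solution with $\sup_{t}\|u(t)\|_{N/2,q}<\infty$ has bounded $u$. If \eqref{W} holds, $T<\infty$ and $u$ is unbounded, then
\[
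 \liminf_{t\nearrow T}\frac{\|u(t)\|^q_{N/2,q}}{\ln\frac1{T-t}}>0 .
\]
\end{theo}

Both theorems are sharp, already for scalar sensitivities and linear signal production.

\begin{theo}\label{t3}
Let $\Omega$ be the unit ball, $\tau\ge0$ and $S_0>0$. In each of the two cases below there are $T\in(0,e^{-e})$, $C>0$, a scalar function $S\in C^\infty(\bom\times[0,T))$ with $|S|\le S_0$, and a smooth radial solution of \eqref{0} with $g=u$, such that $u(0,t)\ge\frac1{T-t}$ and, for all $t\in[0,T)$,
\begin{enumerate}
\item[(i)] $\displaystyle\|u(t)\|_{N/2}\le C\ln\ln\frac1{T-t}$\quad and\quad $\displaystyle\io\Big(\frac{u(t)}{\ln\ln(u(t)+e^e)}\Big)^{N/2}\le C$;
\item[(ii)] $\displaystyle u(x,t)\le\frac{C}{|x|^2+T-t}$ in $\Omega$.
\end{enumerate}
\end{theo}

By (i), neither the double exponential in \eqref{t1.1}, nor the condition \eqref{t1.2}, nor the rate in Theorem \ref{t1} (ii) can be improved. The solution in (ii) is bounded in weak $L^{N/2}$ and satisfies $\|u(t)\|_{N/2,q}^q\le C(q)\ln\frac1{T-t}$. So the rate in Theorem \ref{t2} is optimal, and its boundedness criterion fails for $q=\infty$.

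These examples use sensitivities which depend on $x$ and $t$. We do not know whether the double logarithmic rate can be improved for constant $S$. Also, our criteria do not decide whether blow-up actually occurs for chemorepulsion or for consumption with rotational flux.

\section{Local masses and the Neumann heat kernel}\label{s2}
Unless stated otherwise, constants $C,C_1,C_2,\dots$ depend only on $\Omega,\tau,S_0$ and $g_0$. Their numbering restarts in each proof, and $C$ may change from line to line. We denote the volume of the unit ball by $\omega_N$, and set
\[
 M_r[\varphi]:=\sup_{x\in\bom}\int_{B_r(x)\cap\Omega}|\varphi|,\qquad
 \mu(r,t):=r^{2-N}M_r[u(t)],\qquad
 m(\lam,t):=\io(u(t)-\lam)_+ .
\]
The kernel $\Gamma(x,y,\sig)$ of the Neumann heat semigroup $e^{\sig\Delta}$ is symmetric in $x$ and $y$. For $x,y\in\bom$ and $0<\sig\le2$ it satisfies
\begin{equation}\label{gauss}
 \Gamma+\sqrt\sig\,|\nabla_x\Gamma|\le C\sig^{-\frac N2}e^{-\frac{|x-y|^2}{C\sig}},
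 \qquad\text{and}\qquad
 \Gamma\ge\frac1C\,\sig^{-\frac N2}\quad\text{if }|x-y|^2\le\sig
\end{equation}
(\cite{Mora,CK}; see also \cite[Lemma 2.2]{SWY}). For $j\ge1$, the set $B_{jr}(x)\cap\Omega$ can be covered by $(2j+1)^N$ balls of radius $r$ with centers in $\bom$. Hence for $0<r\le1$ and $r^2\le\sig\le2r^2$,
\begin{gather}
 \sup_{x\in\bom}\io\big(\Gamma+r|\nabla_x\Gamma|+r|\nabla_y\Gamma|\big)(x,y,\sig)\,|\varphi(y)|\,dy\le Cr^{-N}M_r[\varphi],\label{up}\\
 M_r[\varphi]\le Cr^N\big\|e^{\sig\Delta}|\varphi|\big\|_\infty.\label{low}
\end{gather}
We also use the following standard consequences of \eqref{gauss}:
\begin{equation}\label{sg}
 \begin{array}{ll}
 \|\nabla e^{\sig\Delta}\varphi\|_q\le C\sig^{-\frac12-\frac N2(\frac1p-\frac1q)}\|\varphi\|_p\qquad&\text{if }\sig\le1,\ 1\le p\le q\le\infty,\\[1mm]
 \|\nabla e^{\sig\Delta}\varphi\|_\infty\le C\|\varphi\|_1&\text{if }\sig\ge1,\\[1mm]
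 \|\nabla e^{\sig\Delta}\varphi\|_\infty\le C\|\nabla\varphi\|_\infty&\text{if }\sig>0 .
 \end{array}
\end{equation}
Let $A:=1-\Delta$, and extend $g$ by zero to $t\le0$. Then
\begin{equation}\label{vrep}
 v(t)=e^{-\frac t\tau A}v_0+\int_0^\infty e^{-\sig A}g(t-\tau\sig)\,d\sig,
\end{equation}
where the first term is omitted if $\tau=0$. For $0<s\le t<T$ and $\sig\ge0$, the first equation and its boundary condition give
\begin{equation}\label{urep}
 e^{\sig\Delta}u(t)=e^{(\sig+t-s)\Delta}u(s)+\int_s^t\io\nabla_y\Gamma(\cdot,y,\sig+t-\xi)\cdot(uS\nabla v)(y,\xi)\,dy\,d\xi .
\end{equation}

We next collect what a bound in weak $L^{N/2}$ provides. The Hardy inequality \eqref{hardy} is where the assumption $N\ge3$ is essential.

\begin{lem}\label{l1}
If $[\varphi]_{N/2}\le K$, then for all $r>0$, $\lam>0$ and $\psi\in W^{1,2}(\Omega)$,
\begin{gather}
 \|\varphi\|_1\le CK,\qquad M_r[\varphi]\le CKr^{N-2},\qquad
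 \int_{\{|\varphi|>\lam\}}|\varphi|\le CK^{\frac N2}\lam^{1-\frac N2},\label{weak}\\
 \io|\varphi|\psi^2\le CK\|\psi\|^2_{W^{1,2}(\Omega)}.\label{hardy}
\end{gather}
\end{lem}
\begin{proof}
Since $\varphi^*(s)\le Ks^{-2/N}$, we have $\int_E|\varphi|\le\frac N{N-2}K|E|^{1-2/N}$ for measurable $E\subset\Omega$, and \eqref{weak} follows. For \eqref{hardy}, extend $\psi$ boundedly to an element of $W^{1,2}(\R^N)$, and let $\psi^\sharp$ be its symmetric decreasing rearrangement. The inequalities of Hardy--Littlewood, Hardy and P\'olya--Szeg\H{o} yield
\[
 \io|\varphi|\psi^2\le CK\int_{\R^N}\frac{(\psi^\sharp)^2}{|x|^2}\le CK\int_{\R^N}|\nabla\psi^\sharp|^2\le CK\int_{\R^N}|\nabla\psi|^2 .\qedhere
\]
\end{proof}

A finite Lorentz norm limits the number of scales on which $\mu$ can be large.

\begin{lem}\label{l2}
For $q\in[1,\infty)$ there is $C(q)>0$ such that for all $t\in(0,T)$, $\delta>0$ and $r_0>0$ one can find $r$ with
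\[
 r_0\exp\Big(-C(q)\delta^{-q}\big(1+\|u(t)\|_{N/2,q}^q\big)\Big)\le r\le r_0
 \qquad\text{and}\qquad\mu(r,t)\le\delta .
\]
\end{lem}
\begin{proof}
With $s=\omega_Nr^N$ we have $M_r[u(t)]\le s\,u(t)^{**}(s)$, and so $\mu(r,t)\le Cs^{2/N}u(t)^{**}(s)$. Thus $\int_0^\infty\mu(r,t)^q\frac{dr}r\le C(q)\|u(t)\|_{N/2,q}^q$. This would fail if $\mu(\cdot,t)>\delta$ on the entire interval in the statement.
\end{proof}

\section{Estimates for $\nabla v$ via splitting and maximal Sobolev regularity}\label{s3}
From here until the end of Section \ref{s6} we fix $K\ge1$ and a solution which satisfies \eqref{W}. By \eqref{Sg}, then also $[g(t)]_{N/2}\le CK$. Combining \eqref{up}, \eqref{sg} and \eqref{weak}, we see that
\begin{equation}\label{32}
 \|\nabla e^{-\sig A}\varphi\|_\infty\le CK\sig^{-\frac32}\qquad\text{for all }\sig>0,\text{ whenever }|\varphi|\le|g(s)|\text{ for some }s<T .
\end{equation}
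Our first splitting separates the recently produced part of the signal,
\[
 v_a(t):=\int_0^ae^{-\sig A}g(t-\tau\sig)\,d\sig,\qquad a>0,
\]
from the rest. It gives a weak-type bound by an argument in the manner of Hedberg \cite{Hed}.

\begin{lem}\label{l3}
For all $t\in(0,T)$ and $a>0$,
\begin{equation}\label{old}
 \|\nabla(v-v_a)(t)\|_\infty\le CK(1+a^{-\frac12})
 \qquad\text{and}\qquad[\nabla v(t)]_N\le CK .
\end{equation}
\end{lem}
\begin{proof}
The first inequality follows from \eqref{vrep}, \eqref{32} and the last line of \eqref{sg}. For $a\le1$ it gives $\|\nabla(v-v_a)(t)\|_\infty\le C_1Ka^{-1/2}$.

By \eqref{sg} and interpolation, $\nabla e^{\sig\Delta}$ has norm at most $C\sig^{-1/2}$ on weak $L^{N/2}$ when $\sig\le1$. This space is normable because $\frac N2>1$, so that $[\nabla v_a(t)]_{N/2}\le CKa^{1/2}$. Given $\lam\ge2C_1K$, we take $a:=(2C_1K/\lam)^2$ and obtain
\[
 \big|\{|\nabla v(t)|>\lam\}\big|\le\big|\{|\nabla v_a(t)|>\tfrac\lam2\}\big|\le C(K/\lam)^N .
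\]
For smaller $\lam$ the outer inequality holds because $\Omega$ is bounded.
\end{proof}

When $N=3$, the weak bound does not make the flux $u\nabla v$ integrable. If $u$ is bounded in $L^{N/2}$, we can repair this on average in time. As in \cite[Lemma 6.3]{W18}, we subtract a free evolution and apply maximal regularity to the remainder.

\begin{lem}\label{l4}
Suppose in addition that
\begin{equation}\label{L}
 \|u(t)\|_{N/2}\le K\qquad\text{for all }t\in(0,T).
\end{equation}
If $0<s<t<T$ and $t-s\le1$, then $\nabla v=G_1+G_2$ in $\Omega\times(s,t)$, where
\[
 \int_s^t\|G_1(\xi)\|_\infty\,d\xi\le CK\sqrt{t-s}
 \qquad\text{and}\qquad
 \int_s^t\|G_2(\xi)\|_N\,d\xi\le CK(t-s).
\]
\end{lem}
\begin{proof}
We have $\|g\|_{N/2}\le CK$ and $W^{2,N/2}(\Omega)\hookrightarrow W^{1,N}(\Omega)$. For $\tau=0$, elliptic regularity therefore allows the choice $G_1:=0$.

For $\tau>0$, the function $y(\xi):=v_{(\xi-s)/\tau}(\xi)$ solves $\tau y_t=\Delta y-y+g$ with homogeneous Neumann data and $y(s)=0$. Maximal Sobolev regularity \cite{GS} gives
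\[
 \int_s^t\|y(\xi)\|_{W^{2,N/2}(\Omega)}^{N/2}\,d\xi\le C\int_s^t\|g(\xi)\|_{N/2}^{N/2}\,d\xi\le CK^{\frac N2}(t-s).
\]
By the embedding and H\"older's inequality, $G_2:=\nabla y$ has the stated property. By \eqref{old}, $G_1:=\nabla(v-y)$ satisfies $\|G_1(\xi)\|_\infty\le CK(\xi-s)^{-1/2}$.
\end{proof}

The third splitting depends on a height $\lam$. We put
\begin{equation}\label{Lam}
 \Lam:=e^{bK},
\end{equation}
where $b\ge1$ will be fixed in Sections \ref{s4} and \ref{s5} in dependence on $\Omega,\tau,S_0$ and $g_0$ only. Until then, no constant depends on $b$. Note that $\Lam\ge K$, and that for given $C$ and $\alpha$ we have $CK^\alpha\le\Lam$ for all $K\ge1$ once $b$ is large.

For $\lam\ge1$, let $h:=g\,\mathbf 1_{\{u>\Lam\lam\}}$, again with $h=0$ for $t\le0$, and define
\begin{equation}\label{z}
 z(t):=\int_0^\infty e^{-\lam\sig}e^{\sig\Delta}h(t-\tau\sig)\,d\sig .
\end{equation}
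Then $z$ is the strong solution of $\tau z_t=\Delta z-\lam z+h$ with homogeneous Neumann data, and with $z(0)=0$ if $\tau>0$. It describes the short-range field of the very high values of $u$. If the local masses are small on one scale, the rest of the drift is small compared with $\sqrt\lam$.

\begin{lem}\label{l5}
Let $\lam\ge\Lam^4$ and $\tau\Lam^4/\lam<t<T$. Suppose that $\mu(\Lam^2\lam^{-1/2},s)\le\Lam^{-4N}$ for all $s\in[t-\tau\Lam^4/\lam,t]$. Then
\[
 \|\nabla(v-z)(t)\|_\infty\le C\Lam^{-1}\sqrt\lam .
\]
\end{lem}
\begin{proof}
By \eqref{vrep} and \eqref{z},
\[
 (v-z)(t)=e^{-\frac t\tau A}v_0+\int_0^\infty e^{-\sig A}\varphi_\sig\,d\sig,\qquad
 \varphi_\sig:=\Big((g-h)+\big(1-e^{-(\lam-1)\sig}\big)h\Big)(t-\tau\sig),
\]
and $|\varphi_\sig|\le|g(t-\tau\sig)|$. The gradient of the first term is bounded by $CK\le C\Lam^{-1}\sqrt\lam$. We split the integral at $\sig_1:=\Lam^{-4}/\lam$ and $\sig_2:=\Lam^4/\lam\le1$.

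For $\sig\le\sig_1$ we use $|g-h|\le C\Lam\lam$ and $1-e^{-(\lam-1)\sig}\le\lam\sig$. By \eqref{sg} and \eqref{32},
\[
 \|\nabla e^{-\sig A}\varphi_\sig\|_\infty\le C(\Lam+K)\lam\sig^{-\frac12}.
\]
So this range contributes at most $C\Lam\lam\sqrt{\sig_1}=C\Lam^{-1}\sqrt\lam$.

For $\sig_1\le\sig\le\sig_2$ the hypothesis gives
\[
 \mu(\sqrt\sig,t-\tau\sig)\le(\sig_2/\sig_1)^{\frac{N-2}2}\Lam^{-4N}=\Lam^{-8}.
\]
By \eqref{up} and \eqref{Sg}, $\|\nabla e^{-\sig A}\varphi_\sig\|_\infty\le C\Lam^{-8}\sig^{-3/2}+C\sig^{-1/2}$. So this range contributes at most $C\Lam^{-6}\sqrt\lam+C\le C\Lam^{-1}\sqrt\lam$.

By \eqref{32}, the range $\sig\ge\sig_2$ contributes at most $CK\sig_2^{-1/2}\le C\Lam^{-1}\sqrt\lam$.
\end{proof}

\section{Decay of the mass above a given height}\label{s4}
The field $\nabla z$ need not be small in any critical norm. We nevertheless can absorb it, by testing with a function whose second derivative is spread over the long range $(\lam,\Lam\lam)$. On the way from the height $\lam$ to the height $\Lam\lam$, the function $\ln u$ increases by $bK$. For large $b$ the resulting dissipation outweighs the energy of $z$.

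\begin{lem}\label{l6}
If $b$ is sufficiently large, the following holds. Let $\lam\ge\Lam^4$ and $0<t_0<t_\star<T$, and suppose that
\begin{equation}\label{6.1}
 \mu(\Lam^2\lam^{-1/2},s)\le\Lam^{-4N}\qquad\text{for all }s\in[t_0,t_\star].
\end{equation}
Then for all $t\in[t_0,t_\star]$ with $\lam(t-t_0)\ge2\Lam^5$,
\begin{equation}\label{6.2}
 m(2\lam,t)\le\frac1\Lam\sup_{s\in[t_0,t_\star]}m(\tfrac\lam2,s)+\Lam\lam^{1-\frac N2}e^{-\lam(t-t_0)/\Lam}.
\end{equation}
\end{lem}
\begin{proof}
For $\xi\ge0$ define
\[
 \psi(\xi):=\min\Big\{\Big(\ln\frac\xi\lam\Big)_+,\ln\Lam\Big\}
 \qquad\text{and}\qquad
 \Phi(\xi):=\frac1\lam\int_0^\xi\big(1-e^{-\psi(\sig)}\big)\,d\sig .
\]
Then $\Phi$ is convex and vanishes on $[0,\lam]$. Moreover, $\Phi''(\xi)=\xi^{-2}$ on $(\lam,\Lam\lam)$, and $\Phi''=0$ outside $[\lam,\Lam\lam]$. We claim that
\begin{equation}\label{6.3}
 \frac{(\xi-2\lam)_+}{2\lam}\le\Phi(\xi)\le\frac\xi\lam\min\{1,\psi^2(\xi)\}.
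\end{equation}
Indeed, $\Phi'\ge\frac1{2\lam}$ on $[2\lam,\infty)$. Furthermore, $\Phi(\xi)\le(\xi-\lam)_+\Phi'(\xi)$, where $\Phi'\le\frac1\lam\min\{1,\psi\}$ and $(\xi-\lam)_+\le\xi\min\{1,\psi(\xi)\}$.

Write $D:=\io|\nabla\psi(u)|^2$ and $H:=\int_{\{u>\Lam\lam\}}u$, and let $C_1$ be the constant in \eqref{hardy}. Since $\io\psi^2(u)\le\frac1\lam\io u\psi^2(u)$, and $\lam\ge2C_1K$ for large $b$, we have $\io u\psi^2(u)\le2C_1KD$. By \eqref{6.3} and \eqref{Lam}, this implies
\begin{equation}\label{6.4}
 \lam\io\Phi(u)\le2C_1KD
 \qquad\text{and}\qquad
 KH\le\frac{2C_1}{b^2}D .
\end{equation}

We test the first equation in \eqref{0} with $\Phi'(u)$. As $\nabla\Phi'(u)=u^{-1}\nabla\psi(u)$, Young's inequality gives
\begin{align}
 \frac d{dt}\io\Phi(u)&=-D+\io\nabla\psi(u)\cdot S\nabla v\nonumber\\
 &\le-\frac D2+S_0^2\io|\nabla z|^2+S_0^2\|\nabla(v-z)\|_\infty^2\,|\{u>\lam\}| .\label{6.5}
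\end{align}
Next, $|h|\le2g_0u\mathbf 1_{\{u>\Lam\lam\}}$. By the Cauchy--Schwarz inequality and \eqref{hardy},
\[
 \io hz\le2g_0H^{\frac12}\Big(\io uz^2\Big)^{\frac12}\le\frac12\|z\|_{W^{1,2}(\Omega)}^2+2g_0^2C_1KH .
\]
Testing the equation for $z$ with $z$, and using $\lam\ge1$, we thus obtain with $C_2:=4g_0^2C_1$ that
\begin{equation}\label{6.6}
 \tau\frac d{dt}\io z^2+\io|\nabla z|^2+\lam\io z^2\le C_2KH\qquad\text{a.e.\ in }(0,T).
\end{equation}
We require that $8C_1C_2S_0^2\le b^2$. Then $S_0^2C_2KH\le\frac D4$ by \eqref{6.4}.

Let $t_1:=t_0+\tau\Lam^4/\lam$. On $[t_1,t_\star]$, Lemma \ref{l5} applies, and we always have $\lam|\{u>\lam\}|\le2m(\frac\lam2,\cdot)$. Hence \eqref{6.4}--\eqref{6.6} show that
\[
 E:=\io\Phi(u)+S_0^2\tau\io z^2
\]
satisfies, with $C_3:=8C_1+\tau$,
\begin{equation}\label{6.7}
 E'+\frac\lam{C_3K}E\le C\Lam^{-2}m(\tfrac\lam2,\cdot)\qquad\text{a.e.\ in }(t_1,t_\star).
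\end{equation}
We also need a rough bound for $E(t_1)$. By \eqref{weak} and \eqref{6.3}, both $H$ and $\lam\io\Phi(u)$ are at most $CK^{N/2}\lam^{1-N/2}$ throughout $(0,T)$. If $\tau>0$, then \eqref{6.6} and $z(0)=0$ yield $\io z^2\le CK^{1+N/2}\lam^{-N/2}$. So in all cases $E(t_1)\le CK^{1+N/2}\lam^{-N/2}$.

If $\Lam\ge\tau$ and $\lam(t-t_0)\ge2\Lam^5$, then $t-t_1\ge\frac12(t-t_0)$. Integrating \eqref{6.7} and using \eqref{6.3}, we find that
\[
 m(2\lam,t)\le2\lam E(t)\le\frac{CK}{\Lam^2}\sup_{s\in[t_0,t_\star]}m(\tfrac\lam2,s)+CK^{1+\frac N2}\lam^{1-\frac N2}e^{-\frac{\lam(t-t_0)}{2C_3K}} .
\]
For large $b$ this implies \eqref{6.2}.
\end{proof}

\section{An $L^\infty$ bound from smallness on one scale by iteration}\label{s5}
We now fix $b$ so large that Lemma \ref{l6} holds and that, for all $K\ge1$,
\begin{equation}\label{bfix}
 \Lam\ge\max\{4^{3N},\tau\}\qquad\text{and}\qquad\sup_{\lam>0,\ t\in(0,T)}\lam^{\frac N2-1}m(\lam,t)\le\Lam .
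\end{equation}
The latter is possible by \eqref{weak}. We also set
\[
 \eps:=\Lam^{-5N^2}.
\]
The conclusion of Lemma \ref{l6} reduces the local masses on smaller scales, and so restores the hypothesis of that lemma at greater heights. This leads to the following recursion.

\begin{lem}\label{l7}
Let $R\in(0,1]$ and $0<t_0<t_0+2\Lam R^2\le t_\star<T$. If $\mu(R,s)\le\eps$ for all $s\in[t_0,t_\star]$, then
\[
 \|u(t)\|_{2N}\le C\Lam^5R^{-2}\qquad\text{for all }t\in[t_0+2\Lam R^2,t_\star].
\]
\end{lem}
\begin{proof}
For integers $k\ge0$ define
\[
 \lam_k:=4^k\Lam^4R^{-2},\qquad r_k:=\Lam^2(2\lam_k)^{-\frac12}=2^{-k-\frac12}R,\qquad t_k:=t_0+2\Lam R^2(1-2^{-k}),
\]
and $Y_k:=\lam_k^{N/2-1}\sup_{s\in[t_k,t_\star]}m(\lam_k,s)$. We prove by induction that
\begin{equation}\label{7.1}
 Y_k\le\Lam\,4^{-2Nk}.
\end{equation}
For $k=0$ this is contained in \eqref{bfix}. Assume that \eqref{7.1} holds for the indices $0,\dots,k$. We first verify that
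\begin{equation}\label{7.2}
 \mu(r_k,s)\le\Lam^{-4N}\qquad\text{for all }s\in[t_k,t_\star].
\end{equation}
Choose an integer $n$ with $\Lam^{4N+5}\le4^n\le\Lam^{4N+6}$. If $k<2n$, then $R/r_k\le4^n$, and so
\[
 \mu(r_k,s)\le(R/r_k)^{N-2}\mu(R,s)\le\Lam^{(4N+6)(N-2)-5N^2}\le\Lam^{-4N}.
\]
If $k\ge2n$, let $j:=k-n\ge n$. Then $\lam_jr_k^2=\frac12\Lam^44^{-n}\ge4^{-n}$. From $u\le\lam_j+(u-\lam_j)_+$ and the bound for $Y_j$ we get
\[
 \mu(r_k,s)\le\omega_N\lam_jr_k^2+(\lam_jr_k^2)^{1-\frac N2}Y_j\le(\omega_N\Lam^4+\Lam)4^{-n}\le\Lam^54^{-n}\le\Lam^{-4N}.
\]
This proves \eqref{7.2}.

We may therefore apply Lemma \ref{l6} on $[t_k,t_\star]$ with $\lam:=2\lam_k$. Since $\lam(t_{k+1}-t_k)=2^{k+1}\Lam^5$ and $e^{-2^{k+1}\Lam^4}\le\Lam^{-k-1}$, it gives
\[
 Y_{k+1}\le4^{\frac N2}\big(\Lam^{-1}Y_k+\Lam^{-k}\big)\le2\cdot4^{\frac N2}\,4^{-2Nk}\le\Lam\,4^{-2N(k+1)},
\]
where we used $\Lam\ge4^{3N}$. So \eqref{7.1} holds for all $k$.

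For $t\in[t_0+2\Lam R^2,t_\star]$ we now have $|\{u(t)>2\lam_k\}|\le\lam_k^{-N/2}Y_k$ for all $k$, and hence
\[
 \io u^{2N}(t)\le(2\lam_0)^{2N}|\Omega|+\sum_{k\ge0}(8\lam_k)^{2N}\lam_k^{-\frac N2}\Lam\,4^{-2Nk}\le C\Lam\lam_0^{2N}.\qedhere
\]
\end{proof}

The exponent $2N$ is large enough for the heat semigroup to do the rest.

\begin{lem}\label{l8}
Let $R\in(0,1]$ and $4\Lam R^2<t<T$. If $\mu(R,s)\le\eps$ for all $s\in[t-4\Lam R^2,t]$, then
\[
 X(t)\le C\Lam^{10}R^{-4}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{l7} and \eqref{Sg}, $\|u\|_{2N}+\|g\|_{2N}\le C\Lam^5R^{-2}$ on $[t-2\Lam R^2,t]$. As $1+\tau\le2\Lam$, the estimates \eqref{old} with $a=R^2$ and \eqref{sg} give
\[
 \|\nabla v(s)\|_\infty\le\frac{CK}R+C\Lam^5R^{-2}\int_0^{R^2}\sig^{-\frac34}\,d\sig\le C\Lam^5R^{-2}
 \qquad\text{for }s\in[t-R^2,t].
\]
We insert this into \eqref{urep}, with $\sig=0$ and $s=t-R^2$. By \eqref{gauss}, \eqref{up} and \eqref{weak},
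\[
 \|u(t)\|_\infty\le CKR^{-2}+C\int_{t-R^2}^t(t-\xi)^{-\frac34}\|u\nabla v(\xi)\|_{2N}\,d\xi\le C\Lam^{10}R^{-4}.\qedhere
\]
\end{proof}

\section{Propagating smallness backward in time}\label{s6}
Lemma \ref{l8} requires smallness on a time interval, whereas Lemma \ref{l2} provides it at one instant. To close this gap we show that mass cannot disperse too quickly. Under the assumption \eqref{L}, Lemma \ref{l4} yields an estimate with polynomial dependence on $K$. This dependence is what produces the optimal form of \eqref{t1.1}.

\begin{lem}\label{l9}
There is $C_0\ge1$ with the following property. If \eqref{L} holds, $r\in(0,1]$, $0<s\le t<T$ and $t-s\le\frac{r^2}{C_0K^2}$, then
\[
 M_r[u(s)]\le C_0M_r[u(t)]+C_0K\Big(\frac{K(t-s)}r\Big)^{N-2}.
\]
\end{lem}
\begin{proof}
Let $Y:=\sup_{\xi\in[s,t]}M_r[u(\xi)]$, which is finite. For $s'\in[s,t]$ we apply \eqref{urep} on $(s',t)$ with $\sig=r^2$, and solve for $e^{(r^2+t-s')\Delta}u(s')$. All time arguments of $\Gamma$ lie in $[r^2,2r^2]$, so that \eqref{low} and \eqref{up} yield
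\[
 Y\le CM_r[u(t)]+\frac Cr\int_s^tM_r[u\nabla v(\xi)]\,d\xi .
\]
Write $\nabla v=G_1+G_2$ as in Lemma \ref{l4}, and let $\vartheta:=\frac{N-3}{N-2}\in[0,1)$. Since $\frac{N-1}N=\vartheta+\frac2N(1-\vartheta)$, H\"older's inequality gives
\[
 M_r[u\nabla v]\le Y\|G_1\|_\infty+Y^\vartheta K^{1-\vartheta}\|G_2\|_N .
\]
Consequently,
\[
 Y\le CM_r[u(t)]+\frac{CK\sqrt{t-s}}r\,Y+CY^\vartheta K^{1-\vartheta}\,\frac{K(t-s)}r .
\]
If $C_0$ is large, the middle term is at most $\frac Y4$. The claim now follows from Young's inequality, because $\frac1{1-\vartheta}=N-2$.
\end{proof}

If only \eqref{W} is available, we test with a small power of $u$ instead, at the price of worse constants.

\begin{lem}\label{l10}
There is $p=p(K)\in(0,\frac12]$ such that for all $R\in(0,1]$, $\Theta\ge1$ and $0<s\le t<T$,
\[
 \mu(R,s)\le C\Theta\,e^{CK^2(t-s)/R^2}\mu(R,t)^p+CK^{\frac N2}\Theta^{1-\frac N2}.
\]
\end{lem}
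\begin{proof}
Let $x_0\in\bom$, $\zeta(x):=e^{-|x-x_0|/R}$, $w:=u^{p/2}$ and $G:=S\nabla v$. For $p\le\frac12$, integration by parts and Young's inequality give
\begin{align*}
 \frac d{dt}\io w^2\zeta^2
 &=\frac{4(1-p)}p\io\zeta^2|\nabla w|^2-2(1-p)\io\zeta^2w\nabla w\cdot G\\
 &\qquad-4\io w\zeta\nabla w\cdot\nabla\zeta+2p\io w^2\zeta\,G\cdot\nabla\zeta\\
 &\ge\Big(\frac2p-3\Big)\io\zeta^2|\nabla w|^2-2\io|G|^2w^2\zeta^2-\frac3{R^2}\io w^2\zeta^2 .
\end{align*}
By Lemma \ref{l3}, $[|G|^2]_{N/2}\le CK^2$. So \eqref{hardy} shows that
\[
 \io|G|^2w^2\zeta^2\le C_1K^2\Big(\io\zeta^2|\nabla w|^2+\frac1{R^2}\io w^2\zeta^2\Big).
\]
With $p:=(C_1K^2+2)^{-1}$ we obtain $\frac d{dt}\io u^p\zeta^2\ge-CK^2R^{-2}\io u^p\zeta^2$. Since $\io u\zeta^2\le CM_R[u]$ and $\io\zeta^2\le CR^N$, an integration and H\"older's inequality give
\[
 \int_{B_R(x_0)\cap\Omega}u^p(s)\le Ce^{CK^2(t-s)/R^2}R^{N-2p}\mu(R,t)^p .
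\]
Finally, with $\lam:=\Theta R^{-2}$ we use $u\le\lam^{1-p}u^p$ on $\{u\le\lam\}$, and \eqref{weak} on $\{u>\lam\}$.
\end{proof}

\section{Extensibility criteria and blow-up rates}\label{s7}
\subsection{A lower bound at a finite blow-up time}
To convert a priori estimates into rates, any algebraic lower bound for $X$ will do.

\begin{lem}\label{l11}
If $T<\infty$ and $u$ is unbounded, then $X(t)\ge\frac1C(T-t)^{-1/2}$ for all $t\in(0,T)$ with $T-t\le1$.
\end{lem}
\begin{proof}
Let $t'\in(t,T)$ be the first time after $t$ at which $\|u(t')\|_\infty=2X(t)$. Restarting \eqref{vrep} at time $t$ and using \eqref{sg}, we see that $\|\nabla v\|_\infty\le CX(t)$ on $[t,t']$. Then \eqref{urep} and \eqref{gauss} give $2X(t)\le X(t)+C\sqrt{t'-t}\,X(t)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We first prove that if \eqref{W} and \eqref{L} hold, then
\begin{equation}\label{main}
 X(t)\le(1+t^{-2})\exp(e^{CK})\qquad\text{for all }t\in(0,T).
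\end{equation}
With $C_0$ from Lemma \ref{l9}, put
\[
 \Theta:=\frac{8C_0K^2\Lam}\eps\qquad\text{and}\qquad\delta:=\frac\eps{2C_0\Theta^{N-2}} .
\]
As $b$ is fixed, both $\Theta$ and $\frac1\delta$ are at most $e^{CK}$. Given $t\in(0,T)$, let $r_0:=\min\{1,\sqrt t\}$. Lemma \ref{l2} with $q=\frac N2$ provides $r$ such that
\[
 r_0\exp(-e^{CK})\le r\le r_0\qquad\text{and}\qquad\mu(r,t)\le\delta .
\]
Set $R:=r/\Theta$. Then $4\Lam R^2<\frac{r^2}{C_0K^2}\le t$. So for all $s\in[t-4\Lam R^2,t]$, Lemma \ref{l9} yields
\[
 \mu(R,s)\le R^{2-N}M_r[u(s)]\le C_0\Theta^{N-2}\delta+C_0K\Big(\frac{4K\Lam}\Theta\Big)^{N-2}\le\frac\eps2+\frac\eps2 .
\]
Lemma \ref{l8} now shows that $X(t)\le C\Lam^{10}\Theta^4r^{-4}$, which implies \eqref{main}. Applying \eqref{main} on $(0,t)$ with $K=K(t)$, and using the continuity of $X$, we obtain \eqref{t1.1}.

To prove (i), let $B$ be the supremum in \eqref{cao}, and let $Z(t):=\max\{e^e,\sup_{s\le t}\|u(s)\|_\infty\}$. Since $u$ is bounded near $t=0$ and $K(\cdot)$ is nondecreasing, \eqref{t1.1} gives a constant $c_1$, depending on the solution, with
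\[
 \ln\ln Z(t)\le c_1+C_\star K(t)\qquad\text{for all }t\in(0,T).
\]
Given $\eta>0$, by \eqref{t1.2} there is $\xi_\eta\ge e^e$ such that $\xi^{N/2}\le(\eta\ln\ln\xi)^{N/2}f(\xi)$ for all $\xi\ge\xi_\eta$. Therefore
\[
 K(t)\le1+\|v_0\|_{W^{1,\infty}(\Omega)}+\xi_\eta|\Omega|^{\frac2N}+\eta B^{\frac2N}\ln\ln Z(t).
\]
Choosing $\eta$ with $C_\star\eta B^{2/N}\le\frac12$, we conclude that $Z$ is bounded.

If (ii) failed, there would be $\alpha\in(0,1)$ and $c_2>0$ such that $C_\star K(t)\le c_2+\alpha\ln\ln\frac1{T-t}$ near $T$. By \eqref{t1.1} we would then have $\ln X(t)=O\big((\ln\frac1{T-t})^\alpha\big)$ as $t\nearrow T$, in contradiction to Lemma \ref{l11}.\qed

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{l10}, choosing first $\Theta$ large and then $\delta$ small, we find $\delta=\delta(K)>0$ with the following property: if $R\le1$, $4\Lam R^2<t<T$ and $\mu(R,t)\le\delta$, then $\mu(R,s)\le\eps$ for all $s\in[t-4\Lam R^2,t]$. Lemma \ref{l2}, applied with $r_0:=\min\{1,\sqrt{t/(5\Lam)}\}$, provides such a radius with
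\[
 R\ge r_0\exp\Big(-C(q)\delta^{-q}\big(1+\|u(t)\|_{N/2,q}^q\big)\Big).
\]
Lemma \ref{l8} then gives \eqref{t2.1}. The boundedness criterion follows because a bound in $\|\cdot\|_{N/2,q}$ implies \eqref{W} for some $K$. The rate follows from \eqref{t2.1} and Lemma \ref{l11}.\qed

\section{Optimality}\label{s8}
We prescribe $u$, solve the second equation for $v$, and read off $S$ from the first. The density consists of a shrinking core and of the mass which has leaked from it. A core of critical norm $k$ generates enough drift to keep the leakage exponentially small in $k$. For $k=\ln\ln\frac1{T-t}$, the mass left behind then stays bounded in $L^{N/2}$.

\subsection{The construction}
Let $\Omega=B_1(0)$. In this section $c$ and $C$ are positive constants which depend only on $N$, $\tau$ and the profile $\Psi$ below. We fix $T>0$ with $\ln\frac1{2T}\ge e^2$, and for $t\in[-T,T)$ we write
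\[
 \theta:=T-t,\qquad s:=\ln\frac1\theta,\qquad
 k:=\left\{\begin{array}{ll}\ln s&\text{in case (i)},\\ 2&\text{in case (ii)},\end{array}\right.
 \qquad\rho:=\sqrt\theta\,e^{-2k}.
\]
In both cases,
\begin{equation}\label{par}
 k\ge2,\qquad0\le k'\le\frac1{s\theta},\qquad\frac1{2\theta}\le-\frac{\rho'}\rho\le\frac1\theta,\qquad8\rho\le1 .
\end{equation}
Let $\Psi\in C^\infty([0,\infty))$ be nonincreasing, with $\Psi=1$ on $[0,1]$ and $\Psi=0$ on $[2,\infty)$, and with $\Psi(\xi)=e^{-1/(2-\xi)}$ for $\xi<2$ close to $2$. Then $\Psi^k(\xi)$ is smooth in $(\xi,k)$. We define the core, its mass and its loss rate by
\[
 U(x,t):=k\rho^{-2}\Psi^k\Big(\frac{|x|}\rho\Big),\qquad
 \mathcal M(t):=\io U(t),\qquad\gamma:=-\frac{\mathcal M'}{\mathcal M}.
\]
We have $\mathcal M=k\rho^{N-2}I(k)$ with $I(k):=\int_{\R^N}\Psi^k(|x|)\,dx\in[\omega_N,2^N\omega_N]$ and $-2^N\omega_N\le I'\le0$. Hence \eqref{par} implies that
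\begin{equation}\label{gam}
 \frac1{4\theta}\le\gamma\le\frac C\theta
 \qquad\text{and}\qquad
 |U_t|+\gamma U\le\frac{Ck^2}{\rho^2\theta}=Ck^2\rho^{-4}e^{-4k}.
\end{equation}
Let $W$ and $v$ solve
\[
 W_t=\Delta W+\gamma U\qquad\text{and}\qquad\tau v_t=\Delta v-v+u,\qquad\text{where }u:=U+W,
\]
in $\Omega\times(-T,T)$, with homogeneous Neumann data and with zero initial data at $t=-T$ (for $v$ only if $\tau>0$). These functions are smooth and radial, and they are positive for $t>-T$. For smooth radial $y$ we write $\widetilde y:=-y_r/r$ with $r=|x|$, so that $\nabla y=-\widetilde y\,x$.

\begin{lem}\label{l12}
For $t\in[0,T)$ and $|x|\le2\rho(t)$,
\[
 W(x,t)\ge ck\rho^{-2}e^{-4k}\qquad\text{and}\qquad\widetilde v(x,t)\ge ck\rho^{-2}.
\]
\end{lem}
\begin{proof}
We regard $\widetilde U$, $\widetilde W$ and $\widetilde v$ as radial functions on the unit ball of $\R^{N+2}$. There they satisfy
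\[
 \widetilde W_t=\Delta\widetilde W+\gamma\widetilde U,\qquad
 \tau\widetilde v_t=\Delta\widetilde v-\widetilde v+\widetilde U+\widetilde W
\]
with homogeneous Dirichlet data. Since $\widetilde U\ge0$, also $\widetilde W\ge0$. An integration by parts shows that $\int_{\R^{N+2}}\widetilde U$ is a fixed positive multiple of $\mathcal M$.

Fix $t\in[0,T)$, and let $\rho,\theta$ and $k$ denote the values at $t$. For $\xi\in[t-2\rho^2,t]$ we have $\xi\ge-T$ and $\theta(\xi)\le2\theta$. By \eqref{par} and \eqref{gam}, $U(\xi)$ is supported in $\overline{B_{4\rho}}$, and $\mathcal M(\xi)\ge\omega_Nk\rho^{N-2}$ and $\gamma(\xi)\ge\frac1{8\theta}$.

Let $d\in\{N,N+2\}$. By scaling, the Dirichlet heat kernel of $B_{8\rho}\subset\R^d$ is at least $c\rho^{-d}$ for $|x|,|y|\le4\rho$ and for times $\sig\in[\frac{\rho^2}{1+\tau},\frac{2\rho^2}{1+\tau}]$. By comparison, the Neumann and Dirichlet kernels of the unit ball have the same lower bound. Keeping only these $\sig$ in the variation-of-constants formulas, we obtain for $|x|\le2\rho$ that
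\[
 W(x,t)\ge c\rho^2\cdot\rho^{-N}\cdot\frac{k\rho^{N-2}}\theta=\frac{ck}\theta,
 \qquad
 \widetilde v(x,t)\ge c\rho^2\cdot\rho^{-N-2}\cdot k\rho^{N-2}.
\]
Since $\theta=\rho^2e^{4k}$, this is the claim.
\end{proof}

These lower bounds are just what is needed to realize the evolution of $u$ by a bounded sensitivity.

\begin{lem}\label{l13}
There is a scalar function $S\in C^\infty(\bom\times[0,T))$ with $|S|\le C$ such that $(u,v)$ solves \eqref{0} with $g=u$.
\end{lem}
\begin{proof}
The function
\[
 j(x,t):=\int_0^1(U_t+\gamma U)(\xi x,t)\,\xi^{N-1}\,d\xi
\]
is smooth and satisfies $\nabla\cdot(jx)=U_t+\gamma U$. It vanishes for $|x|\ge2\rho$, because $\io(U_t+\gamma U)=0$. Thus
\[
 u_t-\Delta u=U_t+\gamma U-\Delta U=\nabla\cdot\big((j+\widetilde U)x\big).
\]
Since $\nabla v=-\widetilde v\,x$, the first equation in \eqref{0} holds with
\[
 S:=\frac{j+\widetilde U}{u\,\widetilde v}\quad\text{for }|x|\le2\rho,\qquad S:=0\quad\text{otherwise.}
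\]
By Lemma \ref{l12}, $S$ is smooth. It vanishes near $\partial\Omega$, so that the boundary conditions hold.

Now let $|x|\le2\rho$. By \eqref{gam}, $|j|\le Ck^2\rho^{-4}e^{-4k}$. As $\Psi'=0$ on $[0,1]$, we also have $\widetilde U\le Ck^2\rho^{-4}\Psi^{k-1}$. Distinguishing the cases $\Psi\ge e^{-4}$ and $\Psi<e^{-4}$, we see that $\Psi^{k-1}\le e^4(\Psi^k+e^{-4k})$. On the other hand, Lemma \ref{l12} gives
\[
 u\,\widetilde v\ge ck^2\rho^{-4}(\Psi^k+e^{-4k}).
\]
Hence $|S|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
Clearly $u(0,t)\ge k\rho^{-2}\ge\frac1{T-t}$. For $L\ge1$, replacing $(u,v,S)$ by $(Lu,Lv,S/L)$ preserves \eqref{0}. In this way we can achieve $|S|\le S_0$, while only the constants in (i) and (ii) change. It remains to prove these bounds, for which we use
\[
 W(t)=\int_{-T}^t\gamma(\xi)\,e^{(t-\xi)\Delta}U(\xi)\,d\xi .
\]

\emph{Case (i).} Fix $t\in[0,T)$. Let $W_1$ be the part of the integral over $\{\theta(\xi)\ge2\theta(t)\}$, and let $y:=u(t)-W_1$. On this set $t-\xi\ge\frac12\theta(\xi)$, and hence
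\[
 \|e^{(t-\xi)\Delta}U(\xi)\|_{N/2}\le C\mathcal M(\xi)\theta(\xi)^{1-\frac N2}\le Ck(\xi)e^{-2k(\xi)}=C\,\frac{\ln s(\xi)}{s(\xi)^2}.
\]
Since $\gamma\le C/\theta=Cs'$, it follows that $\|W_1\|_{N/2}\le C\int_1^\infty s^{-2}\ln s\,ds\le C$.

On the remaining interval $(2t-T,t)$ we have $\|U(\xi)\|_{N/2}\le Ck(t)$ and $\int\gamma\le C$. Using also $\gamma\mathcal M=-\mathcal M'$, we find that
\[
 \|y\|_{N/2}\le Ck\qquad\text{and}\qquad\io y=\mathcal M(2t-T)\le Ck\theta^{\frac{N-2}2},
\]
with $k$ and $\theta$ evaluated at $t$. This proves the first inequality in (i).

For the second, let $\ell(\xi):=\ln\ln(\xi+e^e)\ge1$. Then $u/\ell(u)\le W_1+y/\ell(y)$. Where $y>\theta^{-1/2}$ we have $\ell(y)\ge\ln\frac s2\ge\frac k2$. Therefore
\[
 \io\Big(\frac y{\ell(y)}\Big)^{\frac N2}\le\Big(\frac2k\Big)^{\frac N2}\io y^{\frac N2}+\theta^{-\frac{N-2}4}\io y\le C+Ck\theta^{\frac{N-2}4}\le C .
\]

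\emph{Case (ii).} Now $U(\xi)\le C/\theta(\xi)$, and $U(\xi)$ is supported in $\{|x|\le2\sqrt{\theta(\xi)}\}$. Since $t-\xi\le\theta(\xi)$, the maximum principle and \eqref{gauss} show that
\[
 \big(e^{(t-\xi)\Delta}U(\xi)\big)(x)\le\frac C{\theta(\xi)}\,e^{-\frac{|x|^2}{C\theta(\xi)}} .
\]
Consequently,
\[
 W(x,t)\le C\int_{T-t}^\infty\theta^{-2}e^{-\frac{|x|^2}{C\theta}}\,d\theta\le\frac C{|x|^2+T-t},
\]
and $U$ obeys the same bound.\qed

\end{document}
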